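\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\tri}{\operatorname{tri}}
\newcommand{\hex}{\operatorname{hex}}
\newcommand{\fcc}{\operatorname{fcc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sT}{\mathscr{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Sandpile spectral parameters]{Sandpile spectral parameters without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hough and Son determined the constants which govern the spectral gap of sandpile dynamics on the triangular, honeycomb and face centered cubic tilings, using numerical optimization and a computer enumeration of configurations. This article gives a short proof which needs neither. The lower bounds follow from the Cauchy--Schwarz inequality and two explicit test functions, and the constants are evaluated from closed formulas.
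\end{abstract}

\maketitle

\section{Introduction}
The rate at which a Markov chain approaches equilibrium is measured by its spectral gap and its mixing time. For a growing family of chains, finding the leading constants in these quantities often comes down to an extremal problem on an infinite graph.

This is so for the abelian sandpile model of Bak, Tang and Wiesenfeld \cite{BTW88} and Dhar \cite{D90}. Jerison, Levine and Pike \cite{JLP19} described the eigenvalues of the sandpile chain in terms of functions which are harmonic modulo 1. Hough, Jerison and Levine \cite{HJL19} found the asymptotic gap and mixing time on the square torus, and Hough and Son \cite{HS21a} extended the theory to periodic tilings. The resulting extremal problem was solved for the triangular, honeycomb and face centered cubic tilings in \cite[Theorem 1]{HS21b}. That proof, the only one of which I am aware, combines a long case analysis with machine enumeration and many numerically solved optimization programs. Here the same theorem is given a proof which can be checked with a pocket calculator. The separate results of \cite{HS21b} on the D4 and $\zed^d$ lattices are not considered.

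\subsection{Precise statement of results}
Let $\sT$ be one of the three tilings, with Laplacian $\Delta\xi(x)=\sum_{y\sim x}(\xi_x-\xi_y)$. For $\xi:\sT\to\bR$ and $S\subset\sT$ put
\[
\phi(t)=1-\cos 2\pi t,\qquad f_S(\xi)=\sum_{x\in S}\phi(\xi_x),\qquad f=f_{\sT}.
\]
Write $C^1(\sT)$ for the finitely supported integer valued functions with sum zero. The \emph{spectral parameter} of $\sT$ is
\begin{equation}\label{gamma}
\gamma=\inf\left\{f(\xi):\Delta\xi\in C^1(\sT),\ \xi\not\equiv0 \bmod 1\right\}.
\end{equation}

\begin{theorem}\label{main}
The spectral parameters of the three tilings satisfy
\begin{align*}
1.6941657&<\gamma_{\tri}<1.6941664,\\
5.9776578&<\gamma_{\hex}<5.9776580,\\
0.36241&<\gamma_{\fcc}<0.36242.
\end{align*}
The infimum is attained by the function $\xi^*\in\ell^2(\sT)$ whose Laplacian is alternately $1$ and $-1$ on the vertices of, respectively, a unit rhombus, a hexagonal face and an edge, and is zero elsewhere. The minimizer is unique modulo $1$, up to sign and symmetries of the tiling.
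\end{theorem}

The minimizers are those found in \cite{HS21b}, where the values are stated as $1.69416(6)$, $5.977657(7)$ and $0.3623(9)$. Theorem \ref{main} confirms the first value and slightly corrects the other two in the parenthesized place. For the honeycomb it agrees with the figure $5.977657(8)$ given in the body of that paper. For the face centered cubic lattice the stated figure is too small by between two and three units in the fifth decimal place.

\subsection{Discussion of method}
As in \cite{HJL19} and \cite{HS21b}, a function $\xi$ is studied through its integer valued \emph{prevector} $\nu=\Delta\xi$. Also taken from those papers are the comparison of $f$ with the $\ell^2$ norm, the addition of lower bounds over disjoint regions, and the evaluation of $f(\xi^*)$ by Parseval's identity and Taylor expansion.

The difference is that $\supp\nu$ is never broken into clusters which must be listed and reassembled. On the two lattices, Cauchy--Schwarz bounds $f(\xi)$ from below in terms of the integers $\|\nu\|_2^2$ and $\langle\nu,\Delta\nu\rangle$. This leaves only prevectors on at most four points, which are treated with a few values of the Green's function and the maximum principle.

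On the honeycomb only the outer edge of $\supp\nu$ is examined. Slide a half-plane in from infinity until it touches the support. A test function shows that this half-plane and its neighbors contribute at least $3$ to $f$. Since $f(\xi^*)<6$, the regions obtained from opposite sides must overlap for a minimizer, and this confines $\nu$ to a single hexagon. The use of test functions is ordinary weak duality from convex optimization.

\section{The Green's functions of the tilings}
Call $\xi\in\ell^2(\sT)$ \emph{reduced} if it is non-zero, takes values in $(-\frac12,\frac12]$, and has integer valued Laplacian. Its prevector $\nu=\Delta\xi$ is then in $\ell^2$, hence finitely supported. Since $\phi(t)\geq8t^2$ for $|t|\leq\frac12$, every competitor in (\ref{gamma}) with $f(\xi)<\infty$ is congruent modulo 1 to a reduced function. It therefore suffices to prove lower bounds for reduced functions.

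Call a finitely supported $\nu$ \emph{balanced} if $\sum\nu_x=0$ and, in the planar cases, also $\sum\nu_x\,x=0$. The following fact is known from \cite{HJL19}, \cite{HS21a}.

\begin{lemma}\label{balanced}
For finitely supported $\nu$, the equation $\Delta\xi=\nu$ has a solution in $\ell^2(\sT)$ if and only if $\nu$ is balanced. The solution is unique.
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. On a lattice, $\Delta$ has a Fourier multiplier $\lambda(\theta)$ which vanishes only at the origin of the dual torus, near which $\lambda\asymp|\theta|^2$. Thus $\hat\nu/\lambda\in L^2$ exactly when $\hat\nu$ vanishes at the origin, together with its gradient if the dimension is two.

On the honeycomb, each of the two color classes is a triangular lattice. If $A$ is one of them and $\Delta\xi=\nu$, then
\begin{equation}\label{startriangle}
\Delta_{\tri}(\xi|_A)=\mu,\qquad\text{where }\mu_x=3\nu_x+\sum_{y\sim x}\nu_y\quad(x\in A).
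\end{equation}
Conversely, a solution of (\ref{startriangle}) extends to a solution of $\Delta\xi=\nu$ by setting $3\xi_y=\nu_y+\sum_{x\sim y}\xi_x$ for $y\notin A$. The sum and first moment of $\mu$ are three times those of $\nu$, so the lattice case applies.
\end{proof}

Integrals without limits are taken over the dual torus with its probability measure.

\subsection{Triangular lattice}
Write $(m,n)=mv_1+nv_2$, where $v_1,v_2$ are unit vectors at angle $\pi/3$, and put $\kappa=\sqrt3/\pi$. Here $\lambda=\lambda_1+\lambda_2+\lambda_3$, with $\lambda_i=2-2\cos\theta_i$ and $\theta_3=\theta_1-\theta_2$. By Fourier inversion, the solution in Lemma \ref{balanced} is
\begin{equation}\label{inversion}
\xi=-\tfrac12R*\nu,\qquad R(m,n)=\int\frac{2-2\cos(m\theta_1+n\theta_2)}{\lambda}.
\end{equation}
The function $R$ is the effective resistance, whose evaluation is classical \cite{AS99}, \cite{C00}. Put $\theta_1=2s$, $\theta_2=s+t$ and $u=\cos s$, so that $\lambda=8-4u^2-4u\cos t$. The averages of $\lambda^{-1}$ and $\lambda^{-2}$ over $t$ are $Q^{-1}$ and $(8-4u^2)Q^{-3}$, where $Q^2=16(1-u^2)(4-u^2)$. Hence, with $U_{m-1}(\cos s)=\sin ms/\sin s$ the Chebyshev polynomial,
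\begin{align*}
R(m,0)&=\frac2\pi\int_0^1\frac{U_{m-1}(u)^2}{\sqrt{4-u^2}}\,du,\\
\int\frac{\lambda_1^2}{\lambda^2}&=\frac2\pi\int_0^1\frac{2-u^2}{(4-u^2)^{3/2}}\,du=\frac{1-\kappa}3.
\end{align*}
Expanding $1=\int(\lambda_1+\lambda_2+\lambda_3)^2/\lambda^2$ and using symmetry gives
\begin{equation}\label{mixed}
\int\frac{\lambda_i\lambda_j}{\lambda^2}=\frac\kappa6\qquad(i\neq j).
\end{equation}
The function $R$ has the symmetries of the lattice and is harmonic away from $0$. Its values on the axis therefore determine the following table, one row after another.
\[
\begin{array}{c|c|cccc}
k&R(k,0)&R(k,0)&R(k-1,1)&R(k-2,2)&R(k-3,3)\\ \hline
1&1/3&.3333333\\
2&8/3-4\kappa&.4613511&.4359911\\
3&27-48\kappa&.5362130&.5132890\\
4&928/3-560\kappa&.5891519&.5700986&.5627909\\
5&11249/3-6800\kappa&.6301778&.6141617&.6049852\\
6&46872-85015.2\kappa&.6636899&.6499508&.6406057&.6372692\\
7&1792225/3-1083577.6\kappa&.6920215&.6800193&.6710504&.6662167
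\end{array}
\]
In particular, $R(1,1)=2\kappa-\frac23$.

\subsection{Honeycomb tiling}
Equation (\ref{startriangle}) is the usual star-triangle reduction, see \cite{H72}. It is needed only for prevectors supported on one face. Place the vertices of the face at $z_k=e^{\pi ik/3}$, $k\in\zed/6\zed$, so that the third neighbor of $z_k$ is $2z_k$, and write $\nu_k=\nu(z_k)$. Such a $\nu$ is balanced when its Fourier coefficients on $\zed/6\zed$ vanish at $0$ and $\pm1$, that is, when
\begin{equation}\label{pq}
\nu_k=(-1)^kp+q_k,\qquad q_{k+3}=q_k,\qquad q_0+q_1+q_2=0.
\end{equation}
Since $2p=\nu_0-\nu_3$ and $3p=\nu_0+\nu_2+\nu_4$, the numbers $p$ and $q_k$ are integers.

On the color class of $z_0$, the function $\mu$ is supported on $z_0,z_2,z_4,2z_1,2z_3,2z_5$. Substituting $R(1,0)$ and $R(1,1)$ in (\ref{inversion}) gives
\[
\xi(z_0)=-\tfrac13(\nu_1+\nu_5)-\tfrac12(\nu_2+\nu_4)-\kappa\nu_3.
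\]
Put $\alpha=\kappa-\frac13=0.21799\ldots$ and $\beta=\frac12-\alpha=0.28200\ldots$. Rotating the last formula, and then using $\Delta\xi(z_k)=\nu_k$, yields
\begin{equation}\label{face}
\begin{split}
\xi(z_k)&=\alpha(-1)^kp+\beta q_k,\\
\xi(2z_k)&=(5\alpha-1)(-1)^kp+(4\beta-1)q_k.
\end{split}
\end{equation}

\subsection{Face centered cubic lattice}
Take the vertices to be the points of $\zed^3$ with even coordinate sum, the neighbors of $0$ being the permutations of $(\pm1,\pm1,0)$. With $c_i=\cos\theta_i$,
\begin{equation}\label{sixteen}
\lambda=12-4(c_1c_2+c_2c_3+c_3c_1)\leq16,
\end{equation}
as is seen by checking the corners $c_i=\pm1$. The solution in Lemma \ref{balanced} is $g*\nu$, where $g(x)=\int\cos(x\cdot\theta)/\lambda$.

The values of $g$ near the origin are the only results quoted without proof. By Watson \cite{W39},
\[
w:=g(0)=\frac{3\,\Gamma(1/3)^6}{2^{20/3}\pi^4}=0.112055098\ldots.
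\]
The resistances $2(g(0)-g(x))$ are evaluated in \cite{ADHK13}. With $w'=(16\pi^2w)^{-1}$, one has
\[
g(2,0,0)=w'-\tfrac w3,\quad g(2,1,1)=\tfrac16-\tfrac w3-2w',\quad g(2,2,2)=15w'-3w-\tfrac12.
\]
The equation $\Delta g=\delta_0$ supplies the other values at graph distance $1$, $2$ and $3$ from the origin. Up to symmetry they are as follows.
\[
\begin{array}{c|c|ccc|cccc}
x&110&200&211&220&310&222&321&330\\ \hline
10^6g(x)&28722&19161&16289&14241&12473&11530&10663&9414
\end{array}
\]

\section{The optimization problem}
All of the lower bounds use the cosine only through the next lemma.

\begin{lemma}\label{cosine}
Let $\xi\in\ell^2(\sT)$ with $\|\xi\|_\infty\leq\frac12$, and let $S\subset\sT$.
\begin{enumerate}
\item[(a)] If $0<r\leq\frac12$ and $\sum_{x\in S}\xi_x^2\geq r^2$, then $f_S(\xi)\geq\phi(r)$.
\item[(b)] If $\sigma$ has finite support contained in $S$ and $\|\sigma\|_\infty\leq\frac92$, then
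\[
f_S(\xi)\geq\langle\sigma,\xi\rangle-\tfrac1{75}\|\sigma\|_2^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $(0,\frac12]$ the function $\phi$ increases and $\phi(t)/t^2=2(\sin\pi t/t)^2$ decreases. For (a), scale $\xi$ down until $\sum_S\xi_x^2=r^2$, and sum the inequalities $\phi(\xi_x)\geq\xi_x^2\phi(r)/r^2$.

For (b), it is enough to show that $\phi(t)\geq st-s^2/75$ for $0\leq t\leq\frac12$ and $0\leq s\leq\frac92$. If $t\leq0.12$, then $\phi(0.12)>0.27$ gives $\phi(t)\geq\frac{75}4t^2\geq st-s^2/75$. If $t\geq0.12$, the worst case is $s=\frac92$, and the claim is $\phi(t)-\frac92t\geq-0.27$. The left side is convex up to $t=\frac14$ and concave afterwards. Its minimum on the convex part, where $\sin2\pi t=\frac9{4\pi}$, is $-0.2696\ldots$, and its value at $\frac12$ is $-0.25$.
\end{proof}

For a reduced $\xi$ with prevector $\nu$, set
\[
D=\langle\xi,\nu\rangle,\qquad N=\|\nu\|_2^2,\qquad E=\langle\nu,\Delta\nu\rangle.
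\]
Since $\nu$ is non-zero and has sum zero, $N$ is a positive even integer.

\begin{lemma}\label{moments}
One has $D\geq N^2/E$ and $\|\xi\|_2^2\geq N^3/E^2$.
\end{lemma}

\begin{proof}
Cauchy--Schwarz for the positive form $\langle\,\cdot\,,\Delta\,\cdot\,\rangle$ gives $N^2=\langle\xi,\Delta\nu\rangle^2\leq DE$. Also $D^2\leq N\|\xi\|_2^2$.
\end{proof}

The last lemma evaluates $f$ at the extremal functions. Let $\psi(t)=2\pi^2t^2-\phi(t)$.

\begin{lemma}\label{evaluate}
Let $\xi\in\ell^2(\sT)$ be harmonic outside a finite set $S$, with $|\xi|\leq\epsilon$ at the vertices at distance exactly one from $S$. Put
\[
F=2\pi^2\|\xi\|_2^2-\sum_{x\in S}\psi(\xi_x),\qquad \tau=\|\xi\|_2^2-\sum_{x\in S}\xi_x^2.
\]
Then $F-65\epsilon^2\tau\leq f(\xi)\leq F$.
\end{lemma}

\begin{proof}
By the maximum principle, $|\xi|\leq\epsilon$ everywhere outside $S$. Now sum $0\leq\psi(\xi_x)\leq\frac23\pi^4\xi_x^4\leq65\epsilon^2\xi_x^2$ over $x\notin S$.
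\end{proof}

\subsection{Numerical precision}
Every decimal in this article is a rounding of, or a bound for, a finite elementary expression in $\pi$, $\sqrt3$ and $w$. No numerical integration or optimization is involved. The tables are rounded for display, and the formulas which generate them are exact.

\subsection{Proof of Theorem \ref{main}}
In each case the stated prevector $\nu^*$ is balanced, so $\xi^*$ exists, and the values found below show that $\xi^*\not\equiv0\bmod1$. First $f(\xi^*)$ is evaluated. Then it is shown that a reduced $\xi$ with $f(\xi)$ less than $1.7$, $6$ or $0.365$, respectively, has prevector $\pm\nu^*$ up to symmetry. As $f(\xi^*)$ lies below these thresholds, the theorem follows.

\subsubsection{Triangular lattice case}
Here $\nu^*=\delta_0-\delta_{v_1}-\delta_{v_2}+\delta_{v_1+v_2}$ and $|\hat\nu^*|^2=\lambda_1\lambda_2$, so $\|\xi^*\|_2^2=\kappa/6$ by (\ref{mixed}). The function $\xi^*$ is symmetric in both diagonals of the rhombus. Row $k$ below lists $10^6\xi^*$, computed from (\ref{inversion}), along a quarter of the ring at distance $k$ from the rhombus, starting at $(k+1,-k)$. Underlined entries lie on a diagonal and occur twice in the ring. The others occur four times.
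\[
\begin{array}{c|rrrrrrrrr}
1&\underline{-38649}&-12680&25360\\
2&\underline{-14507}&-12680&1218&9026&\underline{13898}\\
3&\underline{-7416}&-7808&-3654&1935&4438&7308\\
4&\underline{-4497}&-4938&-3654&-934&1519&2618&4221&\underline{4955}\\
5&\underline{-3017}&-3335&-2920&-1668&-84&1139&1722&2672&3336
\end{array}
\]
On the rhombus itself the values are $-\frac16$ and $\frac23-\kappa$, each twice. Apply Lemma \ref{evaluate} to the rhombus and the first four rings. Then $F=1.69416632$, $\tau<0.00068$ and $\epsilon=0.0034$, which places $f(\xi^*)$ in the stated interval.

Now let $\xi$ be reduced with $f(\xi)<1.7$. The squared norm of a non-zero balanced integer valued function is even and at least $4$. It equals $4$ only for a translate of
\begin{equation}\label{parallelogram}
\delta_0-\delta_a-\delta_b+\delta_{a+b},\qquad a,\ b,\ a\pm b\neq0.
\end{equation}
Apply this to the balanced function $\rho_x=\nu_x+\nu_{x+v_1}+\nu_{x+v_2}$, which has $\|\rho\|_2^2=9N-E$. The convex hull of $\supp\rho$ is the Minkowski sum of a triangle and the convex hull of $\supp\nu$. It thus has sides in three different directions, so $\rho$ is not of the form (\ref{parallelogram}). Therefore
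\[
E\leq9N-6.
\]
If $N\geq10$, Lemma \ref{moments} gives $\|\xi\|_2^2\geq10^3/84^2>(\frac38)^2$, so that $f(\xi)\geq\phi(\frac38)>1.7$ by Lemma \ref{cosine}(a).

Suppose that $N$ is $6$ or $8$, and let $M=\|\nu\|_\infty\leq 2$. Lemma \ref{cosine}(b) with $\sigma=\frac9{2M}\nu$ gives
\begin{equation}\label{onsupport}
f(\xi)\geq\frac{4.5\,D}{M}-\frac{0.27\,N}{M^2}.
\end{equation}
If $M=1$, this is at least $1.755$, because $D\geq N^2/(9N-6)$. If $M=2$, it is at least $1.71$ provided that $D\geq1$. In this case, since $\nu$ is balanced, its non-zero values are, up to sign, either $2,1,-1,-1,-1$ or $2,-1,-1$. For the first list $E\leq48+2(6+2)=64$, because two vertices have at most two common neighbors, and so $D\geq1$. For the second, $\nu$ is a translate of $2\delta_0-\delta_a-\delta_{-a}$. If $|a|>1$, then $E=36$ and again $D\geq1$. If $|a|=1$, then (\ref{inversion}) gives $\xi_0=\frac13$ and $\xi_{\pm a}=1-2\kappa<-0.1$, so $f(\xi)>1.8$.

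Hence $N=4$, and $\nu$ may be taken to be (\ref{parallelogram}). By (\ref{inversion}), $\xi_0=\xi_{a+b}$ and $\xi_a=\xi_b$, so $|\xi_0|+|\xi_a|\geq D/2$. If $D\geq0.614$, choose $0\leq s\leq|\xi_0|$ and $0\leq t\leq|\xi_a|$ with $s+t=0.307$. Then
\[
f(\xi)\geq2\phi(s)+2\phi(t)=4-4\cos\pi(s+t)\cos\pi(s-t)>1.72.
\]
Thus $D<0.614$. If $|a|,|b|>1$, then $E\leq24$ and $D\geq\frac23$, so it may be assumed that $a=v_1$. Now (\ref{inversion}) gives
\[
D=\tfrac23-Y(b),\qquad Y(x)=R(x+v_1)+R(x-v_1)-2R(x).
\]
The function $Y$ is in $\ell^2$ and is harmonic outside $\{0,\pm v_1\}$. At graph distance $2$ from the origin it takes the values $-0.0532$, $-0.0254$, $0.0266$ and $0.0507$. By the maximum principle $Y(b)<0.051$, and hence $D>0.615$, whenever $|b|>1$. It follows that $|b|=1$, and $\nu$ is $\pm\nu^*$ up to symmetry.

\subsubsection{Honeycomb tiling case}
Here $\nu^*$ is given by $p=1$, $q=0$ in (\ref{pq}). The corresponding $\mu$ equals $1$ at $z_0,z_2,z_4$ and $-1$ at $2z_1,2z_3,2z_5$, and
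\[
|\hat\mu|^2=\lambda^2-3(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1).
\]
Indeed, both sides have Fourier coefficients $6,-1,-1,1$ at the vectors of length $0,1,\sqrt3,2$ of the unit triangular lattice, and no others. The two color classes contribute equally to the norm, so (\ref{mixed}) gives $\|\xi^*\|_2^2=2-3\kappa$.

The function $\xi^*$ is even under reflection in the real axis and odd under reflection in the line $\arg z=\pi/6$. Its values at $z=1,2$ are given by (\ref{face}), and (\ref{inversion}) gives
\[
\xi^*(4)=R(2,0)-R(2,1)+\tfrac12\big(R(2,2)-R(1,1)\big)=16-29\kappa.
\]
Harmonicity then yields, in order, the remaining values in the sector $0\leq\arg z<\pi/6$ listed below. The column $\#$ counts all vertices of the given modulus.
\[
\begin{array}{c|c|c||c|c|c}
|z|^2&\#&\xi^*(z)&|z|^2&\#&\xi^*(z)\\ \hline
1&6&\kappa-1/3&19&12&91\kappa-301/6\\
4&6&5\kappa-8/3&25&6&220/3-133\kappa\\
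7&12&7\kappa-23/6&28&12&341\kappa-188\\
13&12&23\kappa-38/3&31&12&102-185\kappa\\
16&6&16-29\kappa&37&12&1117\kappa-3695/6
\end{array}
\]
One more step shows that $|\xi^*|$ is $0.0027195$ or $0.0010181$ at the vertices adjacent to $S=\{|z|^2\leq37\}$. Lemma \ref{evaluate} applies with $F=5.97765795$, $\tau<0.00029$ and $\epsilon=0.00272$, and places $f(\xi^*)$ in the stated interval.

For the lower bound, call a doubly infinite path a \emph{zigzag} if it uses only two of the three edge directions. There are three families of parallel zigzags. Given one family $(Z_j)_{j\in\zed}$, label the vertices of $Z_j$ consecutively as $(k,j)$, $k\in\zed$, so that the third neighbor of $(k,j)$ is
\[
(k,j+1)\ \text{ if $k+j$ is even},\qquad (k,j-1)\ \text{ if $k+j$ is odd}.
\]

\begin{lemma}\label{halfplane}
Let $\|\xi\|_\infty\leq\frac12$, with $\xi\in\ell^2$ and $\nu=\Delta\xi$ integer valued. Suppose that $\supp\nu$ meets $Z_0$, but no $Z_j$ with $j>0$. Let $U$ consist of the half-plane $\{j\geq0\}$ and its neighbors. Then $f_U(\xi)\geq3$.
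\end{lemma}

\begin{proof}
It suffices to find $h$, finitely supported in $\{j\geq0\}$, with
\begin{equation}\label{certificate}
\langle h,\nu\rangle\geq9,\qquad\|\Delta h\|_\infty\leq9,\qquad\|\Delta h\|_2^2\leq450,
\end{equation}
since then Lemma \ref{cosine}(b) with $\sigma=\frac12\Delta h$ gives $f_U(\xi)\geq\frac92-\frac{450}{300}=3$. Let $(l,0)$ and $(r,0)$ be the first and last points of $\supp\nu$ on $Z_0$.

Suppose first that $r-l\geq2$. Let $h_r$ take the values $\frac92,\frac92,2$ at positions $r,r+1,r+2$ of $Z_0$, and vanish elsewhere. Its Laplacian is $-\frac92,9,7,\frac32,-2$ at positions $r-1,\dots,r+3$, and $-\frac92,-\frac92,-2$ at the three neighbors off $Z_0$. Thus $\|\Delta h_r\|_2^2=201$. Let $h_l$ be the mirror image, on positions $l,l-1,l-2$. The two Laplacians overlap in at most one vertex, where both equal $-\frac92$. Hence $h=\pm h_l\pm h_r$, with the signs of $\nu(l,0)$ and $\nu(r,0)$, has $\|\Delta h\|_2^2\leq402+\frac{81}2$ and satisfies (\ref{certificate}).

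If $r-l\leq1$, use the following function $h_0$. Columns are indexed by $k$, rows by $j$, and blank entries are zero.
\[
\begin{array}{r|rrrrrr}
h_0&-1&0&1&2&3&4\\ \hline
2&2&2&4&2&2&\\
1&3&7&7&9&5&2\\
0&&8&9&10&5&2
\end{array}
\qquad
\begin{array}{r|rrrrrrrr}
\Delta h_0&-2&-1&0&1&2&3&4&5\\ \hline
3&&&-2&&-2\\
2&-2&1&0&1&0&-1&-2\\
1&-3&0&3&1&5&2&-1&-2\\
0&&-8&8&9&7&3&-1&-2\\
-1&&&&-9&&-5
\end{array}
\]
Summing by rows, $\|\Delta h_0\|_2^2=8+11+53+272+106=450$. If $l=r$ is odd, translate so that $l=r=1$, and take $h=\pm h_0$.

Otherwise one of $l,r$ is even. After a translation, and possibly the reflection $k\mapsto-k$, one has $r=0$. The function $h_0$ is supported in the wedge $W=\{j\geq0,\ k+j\geq0\}$, which is bounded by the two zigzags through the edge from $(0,0)$ to $(1,0)$. Let $\iota$ be the reflection of the honeycomb in the perpendicular bisector of this edge. It exchanges the two zigzags and preserves $W$. So $h_0\circ\iota$ is supported in $W$ and equals $9$ at $(0,0)$, which is the only point of $\supp\nu$ in $W$. Take $h=\pm h_0\circ\iota$.
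\end{proof}

Now let $\xi$ be reduced with $f(\xi)<6$. In any one family, apply Lemma \ref{halfplane} to the highest zigzag meeting $\supp\nu$ and, after a half turn, to the lowest. If their indices differed by at least $2$, the two sets $U$ would be disjoint, since the third edge at a vertex leads up or down but not both. This would give $f(\xi)\geq6$. So in each family $\supp\nu$ lies on two consecutive zigzags.

To interpret this, realize the honeycomb as the subgraph of $\zed^3$ on which $n_1+n_2+n_3\in\{1,2\}$. The zigzags are the level sets of the coordinates, so $\supp\nu$ lies in a unit cube. The honeycomb vertices in a unit cube either form a hexagonal face, or lie among one vertex $x$ and its three neighbors. In the second case $\nu$, being balanced, is an integer multiple of $\Delta\delta_x$. Then $\xi$ is an integer multiple of $\delta_x$, which is not reduced.

Thus $\nu$ has the form (\ref{pq}), and (\ref{face}) applies. If $p$ and $q$ are both non-zero, choose $k$ with $q_k\leq-1$, and replace $k$ by $k+3$ if necessary so that $(-1)^kp\leq-1$. Then $\xi(z_k)\leq-\alpha-\beta=-\frac12$, which is impossible for a reduced function. If $p=0$, at least four of the six $q_k$ are non-zero, and
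\[
f(\xi)\geq4\phi(\beta)+4\phi(4\beta-1)\geq4\phi(0.282)+4\phi(0.128)>6.02.
\]
So $q=0$. Finally, $|p|\geq2$ would give $f(\xi)\geq6\phi(\frac14)=6$. Hence $\nu=\pm\nu^*$.

\subsubsection{Face centered cubic lattice case}
Here $\nu^*=\delta_0-\delta_v$ with $v=(1,1,0)$. The multiplier $\lambda$ is the sum of $|\hat\nu^*|^2$ over the six edge directions, so by symmetry $\|\xi^*\|_2^2=\frac16\int\lambda^{-1}=w/6$.

Let $S$ consist of $0$, $v$ and their neighbors. On $S$ the non-zero values of $|\xi^*(x)|=|g(x)-g(x-v)|$ are
\[
\tfrac1{12},\qquad0.009560,\qquad0.012433,\qquad0.014481,
\]
with multiplicities $2,4,8,2$. If $x$ is at distance one from $S$, then $x$ and $x-v$ are adjacent points at distance $2$ or $3$ from the origin. Among such points, those of type $200$ are adjacent only to types $211$ and $310$, so the table of $g$ gives $|\xi^*(x)|<0.007$. Lemma \ref{evaluate} applies with $F=0.3624197$, $\tau<0.0028$ and $\epsilon=0.007$, and places $f(\xi^*)$ in the stated interval.

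Now let $\xi$ be reduced with $f(\xi)<0.365$. Since $\phi(\frac17)>0.37$, Lemma \ref{cosine}(a) shows that $\|\xi\|_2^2<\frac1{49}$. By (\ref{sixteen}), $N\leq256\|\xi\|_2^2<6$. If $N=4$, the non-zero values of $\nu$ are $1,1,-1,-1$, so $E\leq48+8=56$. Lemma \ref{moments} then gives $\|\xi\|_2^2\geq4^3/56^2=\frac1{49}$, a contradiction. Hence $N=2$ and, after translation, $\nu=\delta_0-\delta_a$.

Suppose that $a$ is not adjacent to $0$. By the maximum principle $g(a)\leq g(2,0,0)$, so $\xi_0=g(0)-g(a)>0.0928$. The mean of $\xi$ over the twelve neighbors of $0$ is $\xi_0-\frac1{12}$. The sum of $\xi_x^2$ over $0$ and its neighbors is therefore at least
\[
\xi_0^2+12\left(\xi_0-\tfrac1{12}\right)^2>0.098^2.
\]
The same holds at $a$, and $\xi$ vanishes at any common neighbor of $0$ and $a$. Lemma \ref{cosine}(a) gives $f(\xi)\geq2\phi(0.098)>0.367$, a contradiction. So $a$ is adjacent to $0$, and the proof of Theorem \ref{main} is complete. \qed

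\end{document}
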